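\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{\sffamily\bfseries A short proof of the density theorem for the $16$-rank of class groups of $\Q(\sqrt{-2p})$, $p\equiv 1\bmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

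\begin{abstract}
We give a short proof, with a better exponent, of the theorem of Koymans and Milovic on the $16$-rank of class groups of $\Q(\sqrt{-2p})$ for primes $p\equiv 1\bmod 4$. A single elementary bilinear estimate bounds both types of sums in Vinogradov's method.
\end{abstract}

\section{Introduction}
In 2017, Koymans and Milovic \cite{KM} found the density of the primes $p\equiv 1\bmod 4$ for which the class group of $\Q(\sqrt{-2p})$ has an element of order $16$, complementing a result of Milovic \cite{Mil} for $p\equiv -1\bmod 4$. They used Vinogradov's method in the form given by Friedlander et al.\ \cite{FIMR}, which reduces a sum over primes to linear sums (type~I) and bilinear sums (type~II). The hardest part of their proof concerns the sums of type~I, and it rests on Burgess's bound for short character sums \cite{Burgess}. We show that this part can be avoided. The sums of type~I are themselves bilinear sums over a smaller field, so the estimate needed for type~II handles them as well.

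For a prime $p\equiv 1\bmod 4$, let $h(-8p)$ be the class number of $\Q(\sqrt{-2p})$. Genus theory shows that the $2$-part of the class group is cyclic, so there is a class of order $2^k$ exactly when $2^k\mid h(-8p)$. Write $\delta(2^k)$ for the natural density of such $p$ among the primes congruent to $1$ modulo $4$. It is known that $4\mid h(-8p)$ exactly when $p\equiv 1\bmod 8$ (R\'edei \cite{Redei}), and that $8\mid h(-8p)$ exactly when $p$ splits completely in $\Q(i,\sqrt[4]{2})$ (Stevenhagen \cite{Ste}). Thus $\delta(8)=\frac14$ by Chebotarev's theorem. Put
$$
e_p:=\begin{cases}
1 & \text{if } 16\mid h(-8p),\\
-1 & \text{if } h(-8p)\equiv 8\bmod 16,\\
0 & \text{if } 8\nmid h(-8p).
\end{cases}
$$

\begin{theorem}\label{main}
For all $\epsilon>0$ and $X>0$,
$$
\sum_{\substack{p\leq X\\ p\equiv 1\bmod 4}}e_p\ll_\epsilon X^{1-\frac{1}{1200}+\epsilon}.
$$
Consequently the sum is $\ll X^{1-\frac{1}{3200}}$ with an absolute implied constant, and $\delta(16)=\frac18$.
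\end{theorem}

The last sentence is \cite[Theorem 1]{KM}. Like that paper, we start from a criterion of Leonard and Williams \cite{LW}. It expresses $e_p$ through two quartic residue symbols $(\phi(w)/w)_4$, where $w\in\Z[\zeta_8]$ has norm $p$ and $\phi$ is the involution fixing $\Q(i)$ or $\Q(\sqrt{-2})$. In \cite{KM}, reciprocity is applied to the difference $\phi(w)-w$, which is even. This leaves roots of unity that depend on three of the four coordinates of $w$, and all the cancellation has to come from the fourth.

We take $w\equiv 1\bmod 2$ and apply reciprocity to the half-sum $(w+\phi(w))/2$, which is odd. The roots of unity then depend only on $w$ modulo $32$. Up to such factors, one of the two symbols is $1$ at the primes in question, and we discard it before sieving. The other is the quadratic residue symbol $(y/x)$ of $\Z[i]$, where $w=x+y\zeta_8$. Additive characters turn a sum of type~I into an average of bilinear forms in $x$ and $y$, at no cost. Burgess's bound is then not needed. Neither are the squarefull decomposition of the modulus, the inclusion-exclusion and the exceptional sets of \cite[Section 4]{KM}.

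This treatment of the sums of type~I appears to be new, but its ingredients have precedents. The factorization of the Leonard--Williams symbol, the prime-by-prime computation in Lemma~\ref{lower} and the twisted multiplicativity in Section~\ref{sII} come from \cite{KM}. Koymans \cite[Section 5]{Koy} has a version of Lemma~\ref{lower} in which the roots of unity still depend on three coordinates. The symbol $(y/x)$ is an analogue of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite{FI}, and other analogues were studied by Milovic \cite{Mil} and Merikoski \cite{Mer}. Those three papers bound sums of type~I by estimates of P\'olya--Vinogradov type. Lemma~\ref{bil} is proved by the H\"older argument of \cite[Section 21]{FI}, which is used for sums of type~II in \cite{FIMR,KM}, and the sieve is a case of \cite[Proposition 5.2]{FIMR}. We prove all of these steps. Apart from the class number criteria, we quote only textbook results.

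\section{Encoding the $16$-rank into a sequence $\{a_\nn\}_\nn$}\label{sEnc}
Let $\zeta=\zeta_8=e^{2\pi i/8}$ and $M=\Q(\zeta)$. The ring $\OO_M=\Z[\zeta]$ is a principal ideal domain, and its units are generated by $\zeta$ and $\eta=1+\sqrt2$. Its only prime above $2$ is $(1-\zeta)$, with residue field $\FF_2$. Elements and ideals coprime to $2$ are called \emph{odd}. Let $\sigma$ be the automorphism $\zeta\mapsto-\zeta$ and let $\tau$ be complex conjugation. The fixed fields of $\sigma$, $\tau$ and $\sigma\tau$ are $\Q(i)$, $\Q(\sqrt2)$ and $\Q(\sqrt{-2})$, and the norm of $w\in M$ is $\Norm(w)=|w|^2|\sigma(w)|^2$.

Call $w\in\OO_M$ \emph{primary} if $w\equiv 1\bmod 2$. Since $\eta=1+\zeta-\zeta^3$, the units $\zeta^j$ and $\zeta^j\eta$ with $0\leq j\leq 3$ represent the eight odd classes modulo $2$. The units $-1$ and $\eta^2=3+2\sqrt2$ are primary. Hence every odd ideal has a primary generator, unique up to a factor $\pm\eta^{2j}$ with $j\in\Z$.

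For functions $f$ and $g$ of one or two primary variables, we write
$$
f\sim g
$$
if $f=\nu g$, where $\nu\in\{\pm1,\pm i\}$ depends only on the classes of those variables modulo $32$. For primary $w$ we define
$$
[w]:=\leg{\sigma(w)}{w}_4.
$$
Here $(\cdot/\cdot)_4$ is the quartic residue symbol of $M$. Its definition and the two properties that we need, Lemmas~\ref{rec} and~\ref{lower}, are given in the next section.

The criterion of Leonard and Williams \cite[Theorem 2]{LW}, together with the older criterion for divisibility by $8$ recalled in their paper, reads as follows. \emph{Let $p\equiv 1\bmod 8$ be a prime, and write $p=u^2-2v^2$ with $u,v\in\Z$, $u>0$ and $u\equiv 1\bmod 4$. Then $8\mid h(-8p)$ if and only if $u$ is a square modulo $p$, and $16\mid h(-8p)$ if and only if $u$ is a fourth power modulo $p$.} As $(u/p)=(p/u)=(-2/u)$, the first condition means that $u\equiv 1\bmod 8$.

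A prime $p\equiv 1\bmod 8$ splits completely in $M$. Let $w$ be any primary element of norm $p$, and write $w=x+y\zeta$ with $x,y\in\Z[i]$, so that $x\equiv 1$ and $y\equiv 0\bmod 2$. Define integers $u$ and $v$ by $w\tau(w)=u+v\sqrt2$. Then $p=u^2-2v^2$, and
$$
u=\tfrac12\bigl(w\tau(w)+\sigma(w)\sigma\tau(w)\bigr)=|x|^2+|y|^2
$$
is positive and congruent to $1$ modulo $4$. Since $\OO_M/(w)=\FF_p$, the criterion says that $e_p=(u/w)_4$ if $u\equiv 1\bmod 8$, and $e_p=0$ otherwise. The conjugates of $w$ are pairwise coprime, so Lemma~\ref{rec} and Lemma~\ref{lower}(ii) give
$$
\leg{u}{w}_4\sim\leg{2u}{w}_4=[w]\leg{\sigma\tau(w)}{w}_4\sim[w].
$$
The class of $u$ modulo $8$ is determined by that of $w$. So there is a function $\psi$ on $\OO_M/32\OO_M$ with $|\psi|\leq 1$ such that
\begin{equation}\label{ep}
e_p=\psi(w)[w]\qquad\text{for every primary $w$ of prime norm $p\equiv 1\bmod 8$.}
\end{equation}

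It remains to pass from elements to ideals. Squaring $\eta^2\equiv 1\bmod 2$ four times gives $\eta^{32}\equiv 1\bmod 32$. As $\eta^{32}$ is also the fourth power of a unit, $\psi(w)[w]$ is unchanged when $w$ is multiplied by $\eta^{32}$. Multiplying $w$ by $\eta^2$ multiplies $|w/\sigma(w)|$ by $\eta^4$. Hence
$$
\DD:=\{w\text{ primary}:\ 1\leq |w/\sigma(w)|<\eta^{64}\}
$$
is a fundamental domain for the action of $\langle\eta^{32}\rangle$ on primary elements, and it contains exactly $32$ generators of each odd ideal. Its elements satisfy $|w|,|\sigma(w)|\ll\Norm(w)^{1/4}$. For each non-zero ideal $\nn$ of $\OO_M$, set
$$
a_\nn:=\frac1{32}\sum_{w\in\DD,\ (w)=\nn}\psi(w)[w],
$$
so that $a_\nn=0$ unless $\nn$ is odd. From \eqref{ep} we obtain

\begin{prop}\label{crit}
We have $|a_\nn|\leq 1$ for all $\nn$, and $a_\pp=e_p$ for each of the four prime ideals $\pp$ above a prime $p\equiv 1\bmod 8$.
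\end{prop}

\section{Prerequisites}
From now on implied constants may depend on $\epsilon>0$, whose value may change from line to line.

\subsection{Residue symbols and reciprocity}
Let $\pp$ be an odd prime ideal of a number field $K$, and let $\alpha\in\OO_K$. The symbol $(\alpha/\pp)_{K,2}$ is the element of $\{0,\pm1\}$ congruent to $\alpha^{(\Norm\pp-1)/2}$ modulo $\pp$. For $K=M$, the symbol $(\alpha/\pp)_4$ is the element of $\{0,\pm1,\pm i\}$ congruent to $\alpha^{(\Norm\pp-1)/4}$. Both are extended multiplicatively to odd denominators. In $M$ we have $(\alpha/\beta)_4^2=(\alpha/\beta)_{M,2}$, and $\phi((\alpha/\beta)_4)=(\phi(\alpha)/\phi(\beta))_4$ for every automorphism $\phi$.

\begin{lemma}\label{rec}
Let $\alpha,\beta\in\OO_M$ be odd. Then $(\alpha/\beta)_4=\nu\cdot(\beta/\alpha)_4$ for a fourth root of unity $\nu$ determined by $\alpha$ and $\beta$ modulo $16$. The symbols $(2/\beta)_4$ and $(\zeta/\beta)_4$ are determined by $\beta$ modulo $16$.
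\end{lemma}
\begin{proof}
The field $M$ is totally complex and has one prime above $2$. Let $\langle\cdot,\cdot\rangle$ be the quartic Hilbert symbol at that prime, suitably normalized. The power reciprocity law and its supplement \cite[Exercise 2]{CF} state that $(\alpha/\beta)_4=\langle\alpha,\beta\rangle(\beta/\alpha)_4$ and that $(\lambda/\beta)_4=\langle\lambda,\beta\rangle$ for $\lambda\in\{2,\zeta\}$. (Both sides of the first identity vanish if $\alpha$ and $\beta$ are not coprime.) Finally, a local unit congruent to $1$ modulo $16$ is a fourth power by Hensel's lemma, since $((1+4t)^4-1)/16\equiv t\bmod 2$.
\end{proof}

\subsection{Field lowering}
\begin{lemma}\label{lower}
Let $w$ be primary.
\begin{enumerate}
\item[(i)] If $w=x+y\zeta$ with $x,y\in\Z[i]$, then $[w]\sim(y/x)_{\Q(i),2}$.
\item[(ii)] If $w$ is coprime to $\sigma\tau(w)$, then $(\sigma\tau(w)/w)_4\sim 1$.
\end{enumerate}
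\end{lemma}
\begin{proof}
Let $(\phi,K,\omega)$ be $(\sigma,\Q(i),\zeta)$ in case (i) and $(\sigma\tau,\Q(\sqrt{-2}),i)$ in case (ii). Thus $K$ is the fixed field of $\phi$, and $\phi(\omega)=-\omega$. Write $w=1+2t$, and put $x=1+t+\phi(t)$ and $y=(t-\phi(t))/\omega$. Then $x,y\in\OO_K$, $w=x+y\omega$ and $\phi(w)=x-y\omega$. The element $x$ is odd because $\phi(t)\equiv t\bmod(1-\zeta)$, and $w$ modulo $32$ determines $x$ modulo $16$. By Lemma~\ref{rec},
$$
\leg{\phi(w)}{w}_4=\leg{2x}{w}_4\sim\leg{w}{x}_4=\leg{y\omega}{x}_4\sim\leg{y}{x}_4.
$$
If $x$ and $y$ have a common prime factor, then both sides of (i) vanish and the hypothesis of (ii) fails. So it suffices to show, for each odd prime $\qq\nmid y$ of $K$, that $(y/\qq\OO_M)_4$ equals $(y/\qq)_{K,2}$ in case (i) and $1$ in case (ii).

If $\qq\OO_M=\pp\,\phi(\pp)$ splits, the symbol is $\xi\phi(\xi)$ with $\xi=(y/\pp)_4$. This is $\xi^2=(y/\qq)_{K,2}$ in case (i) and $\xi\bar\xi=1$ in case (ii). If $\qq$ is inert and has norm $q$, the symbol is congruent to $y^{(q^2-1)/4}$, so it equals $(y/\qq)_{K,2}^{(q+1)/2}$. In case (i) we have $q\equiv 1\bmod 4$ because $i\in K$, and the exponent is odd. In case (ii) we have $q\equiv 3\bmod 4$ because $\qq$ is inert in $M=K(i)$, and the exponent is even.
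\end{proof}

\subsection{A bilinear estimate}
Let $K$ be $\Q(i)$ or $M$, and let $n=[K:\Q]$. For $x\in\OO_K$, let $\|x\|$ be the largest absolute value of a conjugate of $x$. For $T\geq2$ there are $O(T^n)$ elements with $\|x\|\leq T$. Only $O(\log T)$ of them generate any given ideal, by the description of the units. The divisor bound therefore gives
\begin{equation}\label{div}
\#\{x\in\OO_K:\ \|x\|\leq T,\ x\mid\nn\}\ll (T\,\Norm\nn)^\epsilon\qquad\text{for every ideal }\nn\neq0.
\end{equation}

\begin{lemma}\label{bil}
Let $2\leq A\leq B$, and let $\alpha_x,\beta_y$ be complex numbers of absolute value at most $1$, indexed by $\OO_K$. Then
$$
S:=\sum_{\substack{\|x\|\leq A\\ x\text{ odd}}}\ \sum_{\|y\|\leq B}\alpha_x\beta_y\leg{y}{x}_{K,2}\ll A^{n-\frac{n}{2n+4}}B^{n+\epsilon}.
$$
\end{lemma}
\begin{proof}
The terms with $y=0$ contribute $O(A^n)$, so assume that $\beta_0=0$. Put $k=n+2$. By H\"older's inequality, there are numbers $\xi_x$ of absolute value $1$ such that
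$$
|S|^k\ll A^{n(k-1)}\sum_x\xi_x\Biggl(\sum_{\|y\|\leq B}\beta_y\leg{y}{x}_{K,2}\Biggr)^{k}
=A^{n(k-1)}\sum_{\|y\|\leq B^k}\gamma_y\sum_x\xi_x\leg{y}{x}_{K,2}.
$$
Here $\gamma_y$ is the sum of $\beta_{y_1}\cdots\beta_{y_k}$ over the factorizations $y=y_1\cdots y_k$ with all $\|y_j\|\leq B$, so $\gamma_y\ll B^\epsilon$ by \eqref{div}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{CS}
|S|^{2k}\ll A^{2n(k-1)}B^{nk+\epsilon}\sum_{x,x'}\Biggl|\sum_{\|y\|\leq B^k}\leg{y}{xx'}_{K,2}\Biggr|.
\end{equation}
If $(xx')$ is the square of an ideal, that ideal has norm at most $A^n$. By \eqref{div} there are $O(A^{n+\epsilon})$ such pairs, and for them we bound the inner sum by $O(B^{nk})$.

For the other $O(A^{2n})$ pairs, $(\cdot/xx')_{K,2}$ is a non-principal character modulo $xx'$. Tile $K\otimes\R$ by translates of $xx'P$, where $P$ is a fixed fundamental parallelepiped of $\OO_K$. Each tile has diameter $O(A^2)$, and the character sums to zero over it. So only the points within $O(A^2)$ of the boundary of the region $\|y\|\leq B^k$ contribute. Since $B^k\geq A^{n+2}$, their number is $\ll A^2B^{k(n-1)}\leq A^{-n}B^{nk}$.

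The sum over $x$ and $x'$ in \eqref{CS} is therefore $\ll A^{n+\epsilon}B^{nk}$, and $|S|^{2k}\ll A^{2nk-n}B^{2nk+\epsilon}$.
\end{proof}

\subsection{The sieve}
The next two propositions follow from Lemma~\ref{bil}, with $K=\Q(i)$ and $K=M$ respectively. We prove them in Sections~\ref{sI} and~\ref{sII}.

\begin{prop}\label{typeI}
Uniformly in $X\geq1$ and in the non-zero ideal $\mm$ of $\OO_M$,
$$
\sum_{\Norm\nn\leq X,\ \mm\mid\nn}a_\nn\ll X^{\frac{47}{48}+\epsilon}.
$$
\end{prop}

\begin{prop}\label{typeII}
Uniformly in $1\leq Y\leq Z$ and in complex numbers with $|\alpha_\mm|,|\beta_\nn|\leq1$,
$$
\sum_{\Norm\mm\leq Y}\ \sum_{\Norm\nn\leq Z}\alpha_\mm\beta_\nn a_{\mm\nn}\ll Y^{\frac{11}{12}}Z^{1+\epsilon}.
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X>2$ and $X\in\Z+\frac12$. Put $U=X^{1/100}$. Let $\mu$ and $\Lambda$ be the M\"obius and von Mangoldt functions on ideals of $\OO_M$. Write $f^\flat$ and $f^\sharp$ for the parts of a function $f$ supported on norms $\leq U$ and $>U$. Vaughan's identity \cite{Vaughan}, which follows from $\Lambda^\sharp=(\mu^\flat+\mu^\sharp)*\Lambda^\sharp*1$ and $\Lambda*1=\log\Norm$, is
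$$
\Lambda=\Lambda^\flat+\mu^\flat*\log\Norm-\mu^\flat*\Lambda^\flat*1+\mu^\sharp*(\Lambda^\sharp*1).
$$
Insert this into $\sum_{\Norm\nn\leq X}\Lambda(\nn)a_\nn$. The first term contributes $O(U\log X)$. The next two contribute $O(U^2X^{47/48+\epsilon})$, by Proposition~\ref{typeI} and partial summation. The last contributes
$$
\sum_{\Norm(\mm\nn)\leq X}\mu^\sharp(\mm)\,(\Lambda^\sharp*1)(\nn)\,a_{\mm\nn},
$$
where $0\leq(\Lambda^\sharp*1)(\nn)\leq\log X$. Split this sum into $O(\log^2X)$ ranges $Y/2<\Norm\mm\leq Y$, $Z/2<\Norm\nn\leq Z$, with $Y,Z>U$ and $YZ\leq4X$. In each range, Perron's formula
$$
1_{\Norm(\mm\nn)\leq X}=\frac1{2\pi i}\int_{c-iX^2}^{c+iX^2}\Bigl(\frac{X}{\Norm\mm\,\Norm\nn}\Bigr)^s\frac{ds}{s}+O(X^{-1}),\qquad c=\frac1{\log X},
$$
separates the variables at the cost of a factor $O(\log X)$. Proposition~\ref{typeII}, with $\mm$ and $\nn$ exchanged if $Y>Z$, then bounds the contribution of the range by $O(X^{1+\epsilon}U^{-1/12})$. Altogether,
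$$
\sum_{\Norm\nn\leq X}\Lambda(\nn)a_\nn\ll U^2X^{\frac{47}{48}+\epsilon}+U^{-\frac1{12}}X^{1+\epsilon}\ll X^{1-\frac1{1200}+\epsilon}.
$$

The ideals whose norm is not an odd prime contribute $O(X^{1/2+\epsilon})$ to the left side. By Proposition~\ref{crit}, the others contribute $4\sum e_p\log p$, summed over $p\leq X$ with $p\equiv1\bmod8$. As $e_p=0$ for $p\equiv5\bmod8$, partial summation gives the stated bound. Finally, $(e_p^2+e_p)/2$ is the indicator function of $16\mid h(-8p)$, so $\delta(16)=\delta(8)/2=\frac18$.
\end{proof}

\section{Proof of Proposition~\ref{typeI}}\label{sI}
We must bound the sum of $\psi(w)[w]$ over $w\in\DD\cap\mm$ with $\Norm(w)\leq X$. We may restrict $w$ to one primary class modulo $32$. Writing $w=x+y\zeta$ with $x,y\in\Z[i]$, this restricts each of $x$ and $y$ to one class modulo $32$, with $x$ odd. By Lemma~\ref{lower}(i), the summand is then $(y/x)_{\Q(i),2}$ times a constant of absolute value at most $1$.

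Put $L=X^{1/4}$. The conditions $w\in\DD$ and $\Norm(w)\leq X$ say that $(x,y)\in L\Omega$, where $\Omega$ is the fixed bounded set
$$
\Omega:=\{(x,y)\in\CC^2:\ r_+r_-\leq1,\ \ r_-\leq r_+<\eta^{64}r_-\},\qquad r_\pm:=|x\pm y\zeta|.
$$
The condition $w\in\mm$ is detected by the average
$$
1_{w\in\mm}=\frac1{\Norm\mm}\sum_\chi\chi(x)\chi(y\zeta)
$$
over the $\Norm\mm$ additive characters $\chi$ of $\OO_M/\mm$. So it suffices to prove that
\begin{equation}\label{goal}
\sum_{\substack{(x,y)\in\Z[i]^2\cap L\Omega\\ x\text{ odd}}}\alpha_x\beta_y\leg{y}{x}_{\Q(i),2}\ll L^{\frac{47}{12}+\epsilon}
\end{equation}
whenever $|\alpha_x|,|\beta_y|\leq1$. This statement no longer involves $\mm$.

Partition $\CC$ into squares of side $H=L^{11/12}$, and hence $\CC^2$ into cubes $Q\times Q'$. On the boundary of $\Omega$, the point $(r_+,r_-)$ lies on one of two line segments or on a compact arc of a hyperbola. Taking the arguments of $x\pm y\zeta$ as two further parameters, we cover that boundary by three Lipschitz images of $[0,1]^3$. Thus $O((L/H)^3)$ cubes meet the boundary of $L\Omega$, and they contain $O(L^3H)$ lattice points in all.

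The remaining terms of \eqref{goal} come from cubes contained in $L\Omega$, and these involve $O((L/H)^2)$ squares $Q$. For a fixed $Q$, the variable $x$ runs over $Q$, and $y$ runs independently over the union of the squares $Q'$ with $Q\times Q'\subset L\Omega$. By Lemma~\ref{bil} with $n=2$ and $A=B\asymp L$, this part of the sum is $O(L^{15/4+\epsilon})$. The left side of \eqref{goal} is therefore
$$
\ll L^3H+(L/H)^2L^{\frac{15}{4}+\epsilon}\ll L^{\frac{47}{12}+\epsilon},
$$
which proves Proposition~\ref{typeI}. \qed

\section{Proof of Proposition~\ref{typeII}}\label{sII}
Let $w$ and $z$ be primary. Lemma~\ref{rec} gives $(\sigma(w)/z)_4\sim(z/\sigma(w))_4$. Since $\sigma$ fixes $i$, we also have $(\sigma(z)/w)_4=(z/\sigma(w))_4$. Hence
\begin{equation}\label{twist}
[wz]=[w][z]\leg{\sigma(w)}{z}_4\leg{\sigma(z)}{w}_4\sim[w][z]\leg{z}{\sigma(w)}_{M,2}.
\end{equation}

Suppose that $z\in\DD$ generates $\nn$, and let $w$ run over the generators of an odd ideal $\mm$ that lie in $\DD$. Then $wz$ runs once over the primary generators of $\mm\nn$ modulo $\langle\eta^{32}\rangle$. So the sum in Proposition~\ref{typeII} equals
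$$
\frac1{32^2}\sum_{\substack{w\in\DD\\ \Norm(w)\leq Y}}\ \sum_{\substack{z\in\DD\\ \Norm(z)\leq Z}}\alpha_{(w)}\beta_{(z)}\psi(wz)[wz].
$$
Restrict each of $w$ and $z$ to one class modulo $32$. Then $\psi(wz)$ and the root of unity implicit in \eqref{twist} are constant, and the factors $[w]$ and $[z]$ can be absorbed into the coefficients. What remains is a sum of the form in Lemma~\ref{bil}, with $K=M$, $x=\sigma(w)$ and $y=z$. Since $w,z\in\DD$, we may take $A=CY^{1/4}$ and $B=CZ^{1/4}$ for an absolute constant $C\geq2$. With $n=4$, the lemma gives the bound
$$
A^{\frac{11}{3}}B^{4+\epsilon}\ll Y^{\frac{11}{12}}Z^{1+\epsilon}.
$$
This proves Proposition~\ref{typeII} and completes the proof of Theorem~\ref{main}. \qed

\end{document}
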